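\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\BMW}{\operatorname{BMW}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tb}{\operatorname{tb}}

\title{A Gap Theorem for the Colored Kauffman and HOMFLY-PT Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Legendrian knot $K$ in standard contact $\R^3$ we determine when the bounds on the Thurston--Bennequin number given by the colored Kauffman polynomials $F_{\lambda,K}$ are asymptotically sharp. Either the Legendrian contact homology DGA of $K$ has a finite-dimensional ungraded representation, and some color gives a sharp bound, or there is an $\epsilon>0$ with $\deg_a F_{\lambda,K}\leq-\epsilon|\lambda|$ for every partition $\lambda$. The same holds for the HOMFLY-PT polynomial and $2$-graded representations. As a consequence, there are knots whose maximal Thurston--Bennequin number cannot be found by applying either bound to any satellite, and whose braid index cannot be found by applying the Morton--Franks--Williams inequality to any cable. The errors can be arbitrarily large.
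\end{abstract}

\section{Introduction}

This article is about how much can be gained by cabling in the classical estimates from the $2$-variable knot polynomials. Morton \cite{Mo} and Franks--Williams \cite{FW} proved that half the $a$-span of the HOMFLY-PT polynomial is a lower bound for the braid index; we call this the \emph{MFW bound}. Building on this and on work of Rudolph \cite{Rud}, Fuchs and Tabachnikov \cite{FT} showed that the Kauffman and HOMFLY-PT polynomials bound the Thurston--Bennequin number. If a Legendrian link $L$ is given its contact framing, and both framed polynomials take the value $1$ on the empty link, their result reads
\begin{equation}\label{eq:bound}
\deg_aF_L\leq0,\qquad \deg_aP_L\leq0 .
\end{equation}
These estimates can fail to be sharp by arbitrarily large amounts \cite{Fe,Ka}. The usual remedy, which goes back to Morton and Short \cite{MS}, is to apply them to a cable of the knot. For prime knots with at most $10$ crossings, $2$-cables suffice to find the braid index and the maximal self-linking number \cite{MS,Ng2}. Stoimenow \cite{St} found a knot whose braid index is not found from the $2$-cable. To our knowledge, no knot was known for which all cables fail.

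The information carried by cables is organized by the colored polynomials $F_{\lambda,K}$ and $P_{\lambda,K}$, where $\lambda$ is a partition; we write $F_{n,K}$ and $P_{n,K}$ when $\lambda$ is a single row. For a Legendrian knot $K$ these also have degree at most $0$ in $a$. Raising the framing by one raises the degree by $|\lambda|$. Thus, if $\deg_aF_{\lambda,K}=-k$, the color $\lambda$ proves exactly the estimate
\begin{equation}\label{eq:estimate}
\overline{\tb}\leq \tb(K)+k/|\lambda|
\end{equation}
for the maximal Thurston--Bennequin number of the knot type.

The case $k=0$ is well understood. Rutherford \cite{R} proved Fuchs' conjecture \cite{Fu} that $\deg_aF_K=0$ precisely when $K$ has a normal ruling. Ng and Rutherford \cite{NR} related rulings of satellites to representations of the Legendrian contact homology DGA, $(\mathcal A(K),\partial)$. Murray and Rutherford \cite[Theorem~1.1]{MR} then showed that, for $q$ a power of $2$, the specialization $F_{n,K}|_{a^{-1}=0}$ at $s^2=q$ is a positive multiple of the number of ungraded representations of $\mathcal A(K)$ on $\F_q^n$. Leverson and Rutherford \cite{LR} proved the corresponding statement for $P_{n,K}$ and $2$-graded representations. When there are no representations, these results only give $k\geq1$. That leaves the value of cabling undecided, since \eqref{eq:estimate} proves that $\tb(K)$ is maximal as soon as $k<|\lambda|$. Our main result shows that the DGA also controls the growth of $k$.

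\begin{Theorem}\label{thm:main}
For any Legendrian knot $K\subset\R^3$, exactly one of the following holds.
\begin{enumerate}
\item For some $n\geq1$, $\mathcal A(K)$ has an ungraded representation on $\F_2^n$, and $\deg_aF_{n,K}=0$.
\item There is no such representation, and there is an $\epsilon>0$ such that
\[
\deg_aF_{\lambda,K}\leq-\epsilon|\lambda|\qquad\text{for every partition }\lambda .
\]
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:homfly}
The same statement holds with $P$ in place of $F$, and with $2$-graded representations on $\F_2^n$ (placed in degree $0$) in place of ungraded ones.
\end{Theorem}

In particular, the bounds \eqref{eq:estimate} cannot approach $\tb(K)$ unless one of them equals it. Sivek \cite{Si} found a representative of the mirror of $10_{132}$ that has maximal $\tb$ and trivial contact homology. Applying our theorems to it, we obtain the following. Here $S(\cK,Q)$ is the satellite of a framed knot $\cK$ with pattern $Q$.

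\begin{Theorem}\label{thm:examples}
Let $\cK_\ell$ be the connected sum of $\ell$ copies of the mirror of $10_{132}$, so that $\overline{\tb}(\cK_\ell)=-1$ and $\cK_\ell$ has braid index $3\ell+1$. There is an $\epsilon>0$ such that the following hold for all $\ell\geq1$.
\begin{enumerate}
\item Give $\cK_\ell$ any framing $j\leq-1+\epsilon\ell$. Then $S(\cK_\ell,Q)$ satisfies both inequalities \eqref{eq:bound} for every Legendrian pattern $Q\subset J^1S^1$.
\item For every $n$ and every $n$-strand braid $\beta$, the MFW bound for $S(\cK_\ell,\beta)$ is at most $n(3\ell+1-\epsilon\ell)$.
\end{enumerate}
\end{Theorem}

By (1), no satellite can be used with \eqref{eq:bound} to exclude a Legendrian representative of $\cK_\ell$ with $\tb=j$. By (2), the lower bound for the braid index of $\cK_\ell$ obtained from any cable, namely its MFW bound divided by $n$, falls short by at least $\epsilon\ell$.

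We now outline the proof. For a bundle of parallel strands there is a projector $\Pi_r$ in the BMW algebra that records the number, $r$, of pairs of strands in the bundle that are joined to each other. Inserting these projectors into the $n$-copy of $K$ measures a ``pairing'' of its strands. For overlapping bundles the projectors do not commute, but we show that a discrepancy of size $k$ between two measurements costs a factor $a^{-k}$. A braid identity shows that violating the normality condition for rulings has the same cost. Hence if $\deg_aF_{\lambda,K}=-k$, the measurements solve, with error at most $5k$, a system of linear inequalities whose size does not depend on $n$. If this system has no solution, then $k$ grows linearly with $n$. If it has a solution, we use it to build a representation.

Several ingredients have antecedents. Writing the projector onto traceless tensors as a polynomial in a sum of contractions is a known device for the Brauer algebra \cite{BGH}. Our rescaling of the half twist is modeled on Drinfeld's unitarized $R$-matrix \cite{KT}. The linear system is a relaxation of the normal rulings of \cite{ChP,Fu}, and the passage from rulings to filtered complexes follows the pattern of \cite{HR,NRSSZ}.

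Section~\ref{sec:proj} establishes the estimates for the projectors. Section~\ref{sec:frac} defines fractional rulings and constructs representations from them. Theorems~\ref{thm:main}, \ref{thm:homfly} and~\ref{thm:examples} are proved in Sections~\ref{sec:proof}, \ref{sec:homfly} and~\ref{sec:ex}.

\section{Projectors in the BMW algebra}\label{sec:proj}

In this section, after reviewing the Kauffman skein category, we prove three degree estimates for products of projectors (Lemmas~\ref{lem:commute} and~\ref{lem:three}).

\subsection{The Kauffman skein category}\label{sec:skein}

We use the conventions of \cite{MR}. The ground field is $\Bbbk=\Q(a,s)$, and $z=s-s^{-1}$. Framed unoriented tangles are taken modulo $L_+-L_-=z(L_0-L_\infty)$; a positive curl contributes a factor $a$, and a split unknot contributes $\delta=1+(a-a^{-1})/z$. Write $\Hom(n,n')$ for the span of tangles with $n$ endpoints on the left and $n'$ on the right, and $\BMW_n=\Hom(n,n)$. In a product $XY$ the tangle $Y$ is drawn to the left of $X$, so it acts first. Strands are numbered from top to bottom. In a positive braid the descending strand is in front at each crossing, as it is in a Legendrian front.

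We use the following standard facts \cite{We,BB,MW}.

\begin{itemize}
\item[(S1)] The category is semisimple, with self-dual simple objects $V_\lambda$ indexed by partitions. The object consisting of $n$ strands contains the $V_\lambda$ with $|\lambda|=n-2r$, $r\geq0$. The dimension $d_\lambda$ of $V_\lambda$ satisfies $\deg_ad_\lambda=|\lambda|$. A positive curl acts on $V_\lambda$ by $a^{|\lambda|}s^{2c(\lambda)}$, where $c(\lambda)$ is the sum of the contents of $\lambda$.
\end{itemize}
Let $\Pi_r\in\BMW_n$ be the central idempotent that projects onto the summands with $|\lambda|=n-2r$. For $X\in\Hom(n,n')$ we have $X\Pi_r=\Pi_{r'}X$ when $n-2r=n'-2r'$.
\begin{itemize}
\item[(S2)] For each matching $\kappa$ of the $2n$ endpoints, choose a tangle $T_\kappa$ realizing $\kappa$ whose arcs have no self-crossings and lie in separate layers. These form a basis of $\BMW_n$. Let $r(\kappa)$ be the number of arcs with both ends on the right. The $T_\kappa$ with $r(\kappa)\geq r$ span the ideal $\bigoplus_{r'\geq r}\Pi_{r'}\BMW_n$.
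\item[(S3)] $\Pi_0\BMW_n$ is the Hecke algebra, which is split semisimple over $\Q(s)$.
\end{itemize}
For $|\lambda|=n$, write a minimal Hecke idempotent of type $\lambda$ as a $\Q(s)$-linear combination $h_\lambda$ of positive permutation braids, and put $y_\lambda=\Pi_0h_\lambda$. The \emph{colored Kauffman polynomial} of a framed knot is $F_{\lambda,K}=F_{S(K,y_\lambda)}$. For $\lambda=(n)$ this is the polynomial of \cite{MR}.

\subsection{Integral elements}

Let $\cO\subset\Bbbk$ be the discrete valuation ring of rational functions with $\deg_a\leq0$. A Legendrian tangle, with its contact framing, gives a morphism: smooth the cusps of its front and multiply by $a^{-1}$ for each right cusp. Call a morphism \emph{integral} if it is an $\cO$-linear combination of Legendrian tangles, and write
\[
X=O(a^{j})\quad\text{if $a^{-j}X$ is integral.}
\]
Positive braids are integral, and integrality is preserved by composing and by stacking. By \eqref{eq:bound}, the integral elements of $\Hom(0,0)=\Bbbk$ are the elements of $\cO$.

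\begin{Lemma}\label{lem:order}
The characteristic polynomial of an integral element $X\in\BMW_n$, on any finite-dimensional module, lies in $\cO[x]$. If all eigenvalues of $X$ have degree $0$, then $X^{-1}$ is integral.
\end{Lemma}

\begin{proof}
Closing $XY$ with $n$ nested left and right cusps defines a bilinear form on $\BMW_n$. It is non-degenerate by (S1), and takes values in $\cO$ on integral elements. Legendrian tangles span $\BMW_n$ over $\Bbbk$, so the integral elements lie in the dual of a lattice. They therefore form a finitely generated $\cO$-module, which proves the first claim. The second follows from the Cayley--Hamilton theorem.
\end{proof}

\subsection{The projectors and the half twist}

For $1\leq j<k\leq n$, let $\cup_{jk}\in\Hom(n-2,n)$ be the Legendrian tangle with one left cusp whose lower branch ends in position $k$ and whose upper branch rises to position $j$. Let $\cap_{jk}\in\Hom(n,n-2)$ be the Legendrian tangle in which strand $k$ rises to meet strand $j$ at a right cusp. Put
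\[
e_{jk}=\cup_{jk}\cap_{jk},\qquad \Omega=z\sum_{j<k}e_{jk}.
\]
Both turn-backs of $e_{jk}$ pass \emph{behind} all the strands between $j$ and $k$.

Let $\Delta=\Delta_n$ be the positive half twist. Conjugation by $\Delta$ rotates a tangle by $\pi$ about the horizontal axis. This rotation is a contactomorphism, so it preserves integrality. In particular $\Omega'=\Delta\Omega\Delta^{-1}$ is the analogous sum of Legendrian tangles whose turn-backs pass \emph{in front}.

\begin{Proposition}\label{prop:poly}
There are polynomials $p_r\in\cO[x]$, with $p_r(0)=0$ for $r\geq1$, such that $\Pi_r=p_r(\Omega)=p_r(\Omega')$. In particular, $\Pi_r$ and $y_\lambda$ are integral.
\end{Proposition}

\begin{proof}
Let $\mathcal B$ be the $\Z[a^{\pm1},z]$-span of the $T_\kappa$. If a tangle $T$ has $\nu$ closed components, then $z^\nu T\in\mathcal B$. This follows from the usual induction on crossings, since a smoothing creates at most one new closed component. Smoothing a crossing between two different components creates none, so changing such a crossing changes $z^\nu T$ by an element of $z\mathcal B$.

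If $\kappa$ does not join the right endpoints $j$ and $k$, then $e_{jk}T_\kappa$ has no closed component, so $ze_{jk}T_\kappa\in z\mathcal B$. If it does join them, then changing crossings between different components turns $e_{jk}T_\kappa$ into $a^{-1}\delta\,T_\kappa$. As $za^{-1}\delta\equiv1-a^{-2}$ modulo $z$, we find
\[
\Omega\,T_\kappa\equiv(1-a^{-2})\,r(\kappa)\,T_\kappa\pmod{z\mathcal B}.
\]
By (S2), the characteristic polynomial $\chi_r$ of $\Omega$ on $\Pi_r\BMW_n$ has coefficients in $\Z[a^{\pm1},z]$, and modulo $z$ it is a power of $x-(1-a^{-2})r$. By Lemma~\ref{lem:order} its coefficients lie in $\Z[a^{-1},z]$. For $r\neq r'$, the resultant of $\chi_r$ and $\chi_{r'}$ is thus an element of $\Z[a^{-1},z]$ whose constant term is a power of $r-r'$, up to sign. It is a unit of $\cO$.

The Chinese remainder theorem now gives $p_r\in\cO[x]$ that is $1$ modulo $\chi_r$ and $0$ modulo every other $\chi_{r'}$. Then $\Pi_r=p_r(\Omega)$, and conjugating by $\Delta$ gives $\Pi_r=p_r(\Omega')$. Finally, $\Omega\Pi_0=0$, so $p_r(0)=0$ for $r\geq1$.
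\end{proof}

\begin{Proposition}\label{prop:twist}
Let $D=\sum_ra^r\Pi_r$. Then $\xi=\Delta D$ and $\xi^{-1}$ are integral. Equivalently,
\[
\Delta\Pi_r=O(a^{-r}),\qquad \Delta^{-1}\Pi_r=O(a^r).
\]
\end{Proposition}

\begin{proof}
We prove the first estimate by induction on $r$; it is clear for $r=0$. For $r\geq1$ write $p_r(x)=xq_r(x)$. Then
\[
\Pi_r=\Pi_r\,\Omega\,q_r(\Omega)=z\sum_{j<k}\cup_{jk}\,\Pi_{r-1}\cap_{jk}\,q_r(\Omega).
\]
Pulling a cup through the half twist rotates it and removes one negative curl. That is, $\Delta_n\cup_{jk}=a^{-1}\cup'\Delta_{n-2}$, where $\cup'$ is the rotated Legendrian tangle. The inductive hypothesis gives $\Delta_n\Pi_r=O(a^{-r})$, so $\xi$ is integral.

By (S1), the full twist $\Delta^2$ acts on a summand $V_\lambda$ with $|\lambda|=n-2r$ by $a^{-2r}s^{2c(\lambda)}$. Hence the eigenvalues of $\xi^2$ have degree $0$, and $\xi^{-1}=\xi(\xi^2)^{-1}$ is integral by Lemma~\ref{lem:order}.
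\end{proof}

\subsection{Three estimates}

For an interval $I$ of consecutive strands, write $\Pi^I_r$, $\Delta_I$, $D_I$, $\xi_I$ for the above elements acting on the strands of $I$. For empty $I$, set $\Pi_0^I=\Delta_I=1$ and $\Pi^I_r=0$ for $r>0$. The projector $\Pi^I_r$ commutes with any tangle supported on $I$ or away from $I$. In particular, projectors for nested or disjoint intervals commute. The next lemma is the key point of the article: those for overlapping intervals nearly commute.

\begin{Lemma}\label{lem:commute}
Let $W$ be a product in which each factor is either a projector $\Pi^J_u$, for any interval $J$, or an integral element commuting with $D_I$. Then
\[
\Pi^I_t\,W\,\Pi^I_{t'}=O\big(a^{-|t-t'|}\big).
\]
\end{Lemma}

\begin{proof}
We have $\Pi^I_tW\Pi^I_{t'}=a^{\mp(t-t')}\,\Pi^I_t\,D_I^{\pm1}WD_I^{\mp1}\,\Pi^I_{t'}$. So it suffices to show that $D_I^{\pm1}\Pi^J_uD_I^{\mp1}$ is integral when $I$ and $J$ overlap. Since $D_I=\xi_I\Delta_I^{-1}$, Proposition~\ref{prop:twist} reduces this to the integrality of $\Delta_I^{\pm1}\Pi^J_u\Delta_I^{\mp1}$. After rotating the picture if necessary, $I=A\cup B$ and $J=B\cup C$, where $A$, $B$, $C$ are consecutive intervals listed from top to bottom.

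Write $\Delta_I=X\Delta_A\Delta_B$, where $X$ is the positive braid moving $A$ down in front of $B$. Both $\Delta_A$ and $\Delta_B$ commute with $\Pi^J_u=p_u(\Omega_J)$. For $j,k\in J$, the tangle $Xe_{jk}X^{-1}$ is $e_{jk}$ drawn on the strands of $B$ and $C$, with the strands of $A$ running horizontally between them and in front of everything. Its turn-backs still pass behind all intermediate strands, so it is one of the Legendrian tangles $e_{j'k'}$. Hence $X\Omega_JX^{-1}$ is integral, and so is $\Delta_I\Pi^J_u\Delta_I^{-1}=p_u(X\Omega_JX^{-1})$.

For the other sign, write $\Delta_I=\Delta_A\Delta_BX'$, where $X'$ is the positive braid moving $A$ up behind $B$. The same argument applies to $X'^{-1}\Pi_u^JX'$, using $\Pi^J_u=p_u(\Omega'_J)$.
\end{proof}

\begin{Lemma}\label{lem:three}
Let $A$, $B$, $C$ be consecutive intervals listed from top to bottom, possibly empty, with union $T$.
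\begin{enumerate}
\item Let $X$ be the positive braid exchanging $B$ and $C$. Let $I=A\cup B$, and let $I'$ be the interval occupied by $A$ and $C$ after the exchange. Then
\[
\Pi^{I'}_u\,X\,\Pi^I_t\,\Pi^A_w\,\Pi^T_v=O(a^{t+u-v-w}).
\]
\item Let $I=A\cup B$ and $J=B\cup C$. Then
\[
\Pi^J_u\,\Pi^I_t\,\Pi^B_w\,\Pi^T_v=O(a^{v+w-t-u}).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Start with the three groups in the order $B,A,C$, and let $A'$ be the position of the middle group. Then
\begin{equation}\label{eq:braid}
\Delta_{I'}\,X\,\Delta_I=\Delta_T\,\Delta_{A'} .
\end{equation}
Indeed, both sides are the cable of $\sigma_1\sigma_2\sigma_1$, with a half twist on each outer group and a full twist on the middle one. Since $\Delta_I^{-1}\Pi^A_w=\Pi^{A'}_w\Delta_I^{-1}$, the product in (1) equals
\[
\big(\Pi^{I'}_u\Delta_{I'}^{-1}\big)\big(\Delta_T\Pi^T_v\big)\big(\Delta_{A'}\Pi^{A'}_w\big)\big(\Delta_I^{-1}\Pi^I_t\big).
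\]
Now apply Proposition~\ref{prop:twist} to each factor.

(2) Apply \eqref{eq:braid} with $B$ as the middle group, so that $X$ is now a positive braid exchanging $A$ and $C$. Using $\Delta_T^{-1}\Delta_{I'}=\Delta_J\Delta_T^{-1}$, it becomes
\begin{equation}\label{eq:braid2}
\Delta_B=\Delta_J\,\Delta_T^{-1}\,X\,\Delta_I .
\end{equation}
As $\Delta_B$ commutes with $\Pi^I_t$ and $\Pi^T_v$, the product in (2) equals
\[
\Pi^J_u\,\Delta_B\,\Pi^I_t\Pi^T_v\,\Delta_B^{-1}\Pi^B_w=\big(\Pi^J_u\Delta_J\big)\big(\Delta_T^{-1}\Pi^T_v\big)X\big(\Delta_I\Pi^I_t\big)\big(\Delta_B^{-1}\Pi^B_w\big).
\]
Apply Proposition~\ref{prop:twist} again.
\end{proof}

\section{Fractional rulings and representations}\label{sec:frac}

In this section, we relax the definition of a normal ruling to a system of linear inequalities, and show that any solution produces a representation.

\subsection{Fractional rulings}

Put the front of $K$ in plat position, with $N$ strands and $c$ crossings. The $x$-th crossing from the left involves the strands in positions $p_x$ and $p_x+1$. The region between crossings $x$ and $x+1$ is \emph{slice} $x$, for $0\leq x\leq c$.

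A \emph{pairing of rank $n$} is a symmetric $N\times N$ matrix $m$ of non-negative real numbers with zero diagonal and all row sums equal to $n$. It is \emph{standard} if $m_{2i-1,2i}=n$ for all $i$. At a crossing in position $p$, order the other positions by
\[
p+2\prec p+3\prec\dots\prec N\prec1\prec\dots\prec p-1 .
\]

\begin{Definition}\label{def:frac}
A \emph{fractional ruling of rank $n>0$} is a sequence of pairings $m^0,\dots,m^c$ of rank $n$, with $m^0$ and $m^c$ standard, that satisfies the following at each crossing. With $p=p_x$, $m=m^{x-1}$ and $m'=m^x$, for all $i,j\notin\{p,p+1\}$,
\begin{itemize}
\item[(a)] $m_{p,p+1}=m'_{p,p+1}=0$, \ $m'_{ij}=m_{ij}$, \ and \ $m'_{pj}+m'_{p+1,j}=m_{pj}+m_{p+1,j}$;
\item[(b)] $\sum_{l\succeq j}m'_{pl}\geq\sum_{l\succeq j}m_{p+1,l}$.
\end{itemize}
\end{Definition}

A fractional ruling of rank $1$ with integer entries is a normal ruling, and (b) is then the normality condition.

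\subsection{Constructing representations}

We recall the DGA of a plat front over $\Z/2$, with a base point on each right cusp \cite{Ng1,HR}. Its generators are the crossings $b_x$, the right cusps $c_i$, and the invertible elements $t_i$. The existence of a representation of a given dimension does not depend on the choice of base points \cite{NR,MR}.

For $i<j$, let $A^x_{ij}$ be the sum of the words of the half-disks that begin at a left cusp and end between strands $i$ and $j$ in slice $x$. The non-zero entries of $A^0$ are $A^0_{2i-1,2i}=1$, and
\[
\partial b_x=A^{x-1}_{p_x,p_x+1},\qquad \partial c_i=t_i^{\pm1}+A^c_{2i-1,2i}.
\]
A half-disk either passes straight through a crossing or turns a convex corner there. So, modulo $\partial b_x$,
\[
A^x=S_x^{-1}A^{x-1}S_x ,
\]
where $S_x$ is the identity matrix with the block $\left(\begin{smallmatrix}b_x&1\\1&0\end{smallmatrix}\right)$ in positions $p_x,p_x+1$. An ungraded representation on $\F_2^n$ is an algebra map $f$ to $n\times n$ matrices with $f\circ\partial=0$.

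\begin{Proposition}\label{prop:rep}
If $K$ has a fractional ruling, then $\mathcal A(K)$ has an ungraded representation on $\F_2^n$ for some $n\geq1$.
\end{Proposition}

\begin{proof}
The conditions of Definition~\ref{def:frac} are linear with integer coefficients, and homogeneous in $(m,n)$. So there is a fractional ruling with integer entries, of some rank $n\geq1$.

Let $E=\F_2^{Nn}$, with the differential $d=A^0\otimes\operatorname{id}$. A flag $0=E_0\subset\dots\subset E_N=E$ has \emph{type $m$} if there is a basis $B_1\sqcup\dots\sqcup B_N$, with $E_p$ spanned by $B_1,\dots,B_p$, of the following kind. The basis vectors are matched in pairs $u,u^*$; for $p<q$ there are exactly $m_{pq}$ pairs joining $B_p$ to $B_q$; and $d$ sends the vector in $B_q$ to its partner in $B_p$ and sends the latter to $0$. The coordinate flag has type $m^0$.

\medskip\noindent
\textbf{Step 1.} \emph{If $m$ and $m'$ satisfy (a) and (b), then for any flag of type $m$ there is a flag of type $m'$ that differs from it only in position $p$ and has $E_p\cap E_p'=E_{p-1}$.}

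Label each vector of $B_p\cup B_{p+1}$ by the position of its partner, and put
\[
\varepsilon_l=m'_{pl}-m_{p+1,l}=m_{pl}-m'_{p+1,l}.
\]
If $\varepsilon_l>0$, select $\varepsilon_l$ vectors of $B_p$ with label $l$. If $\varepsilon_l<0$, select $-\varepsilon_l$ vectors of $B_{p+1}$ with label $l$. This is possible because $m'\geq0$. We have $\sum_l\varepsilon_l=0$, and $\sum_{l\succeq j}\varepsilon_l\geq0$ for all $j$. So the selected vectors can be grouped into couples $(u,v)\in B_p\times B_{p+1}$ in which the label of $u$ follows the label of $v$ in the order $\prec$.

For each couple, replace $u$ by $u+v$. If the two labels are both less than $p$, or both greater than $p+1$, also replace $u^*$ by $u^*+v^*$. In that case $v^*$ lies in an earlier position than $u^*$, so no $E_l$ with $l\neq p$ changes. In the remaining case $du=u^*$ and $dv=0$. In all cases the new basis is still matched by $d$.

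Let $B'_p$ consist of the vectors $u+v$ and the unselected vectors of $B_{p+1}$. Let $B'_{p+1}$ consist of the vectors $v$ and the unselected vectors of $B_p$. The resulting flag has type $m'$, and $E_p'/E_{p-1}$ is a complement of $E_p/E_{p-1}$ in $E_{p+1}/E_{p-1}$.

\medskip\noindent
\textbf{Step 2.} \emph{Construction of $f$.}

Step 1 gives flags of types $m^0,\dots,m^c$, starting with the coordinate flag. Put $g_0=1$, and suppose that $g_{x-1}$ takes the coordinate flag to flag $x-1$. The complements in Step 1 are graphs of $n\times n$ matrices. So there is a unique matrix $f(b_x)$ such that $g_x=g_{x-1}f(S_x)$ takes the coordinate flag to flag $x$.

The $(p,p+1)$ block of $g_x^{-1}dg_x$ represents the map $E_{p+1}/E_p\to E_p/E_{p-1}$ induced by $d$ on flag $x$, so it has rank $m^x_{p,p+1}$. By (a) and induction, $f(\partial b_x)=0$ and $f(A^x)=g_x^{-1}dg_x$ for all $x$. Since $m^c$ is standard, each $f(A^c_{2i-1,2i})$ is invertible, and we take it as $f(t_i^{\pm1})$. Setting $f(c_i)=0$ completes the definition.
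\end{proof}

\section{The degree of the colored Kauffman polynomial}\label{sec:proof}

In this section, we show that a colored Kauffman polynomial of degree $-k$ produces a fractional ruling up to an error $5k$, and we deduce Theorem~\ref{thm:main}.

\subsection{A linear system}

It is convenient to describe a pairing by the total weight $r_I$ lying inside each interval $I\subset\{1,\dots,N\}$. Consider the following conditions on real numbers $r^x_I$, $0\leq x\leq c$. In (L5) and (L6), $p=p_x$.
\begin{itemize}
\item[(L1)] $r_I^x=0$ if $|I|\leq1$.
\item[(L2)] $r^x_{[p,q]}+r^x_{[p+1,q-1]}\geq r^x_{[p,q-1]}+r^x_{[p+1,q]}$ for $p<q$.
\item[(L3)] $r^x_{[1,p]}-r^x_{[p+1,N]}=(p-N/2)n$ for $0\leq p\leq N$.
\item[(L4)] $r^0_{[2i-1,2i]}=r^c_{[2i-1,2i]}=n$.
\item[(L5)] $r^x_I=r^{x-1}_I$ if $I$ contains both or neither of $p$ and $p+1$.
\item[(L6)] For $i\leq p$ and $j\geq p+1$,
\begin{align*}
r^x_{[i,p]}+r^{x-1}_{[i,p]}&\geq r^{x-1}_{[i,p-1]}+r^{x-1}_{[i,p+1]},\\
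r^x_{[p+1,j]}+r^{x-1}_{[p+1,j]}&\geq r^{x-1}_{[p+2,j]}+r^{x-1}_{[p,j]}.
\end{align*}
\end{itemize}

\begin{Lemma}\label{lem:system}
A solution of \emph{(L1)--(L6)} with $n>0$ gives a fractional ruling.
\end{Lemma}

\begin{proof}
Let $m^x_{pq}=m^x_{qp}\geq0$ be the difference of the two sides of (L2). By (L1), $r^x_I$ is the sum of the $m^x_{pq}$ with $p<q$ in $I$. Subtracting consecutive instances of (L3) shows that the row sums are $n$, and (L4) says that $m^0$ and $m^c$ are standard.

At a crossing, (L6) with $i=p$ gives $m_{p,p+1}=0$. The rest of (a) follows from (L5) by inclusion--exclusion. The inequalities (L6) then read
\[
\sum_{i\leq l<p}m'_{pl}\geq\sum_{i\leq l<p}m_{p+1,l},\qquad \sum_{p+1<l\leq j}m'_{p+1,l}\geq\sum_{p+1<l\leq j}m_{pl}.
\]
The first is (b) for indices less than $p$. By (a) and the row sums, the second is (b) for indices greater than $p+1$.
\end{proof}

\subsection{Approximate solutions}

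\begin{Proposition}\label{prop:approx}
Suppose that $|\lambda|=n\geq1$ and $\deg_aF_{\lambda,K}=-k>-\infty$. Then there are integers $r^x_I$ that violate each of the conditions \emph{(L1)--(L6)} by at most $5k$.
\end{Proposition}

\begin{proof}
In the $n$-copy of $K$, each strand becomes a bundle of $n$ strands. Reading its front from left to right gives
\begin{equation}\label{eq:word}
F_{\lambda,K}=\mathsf C\;X_c\cdots X_1\;y_\lambda\,\mathsf U .
\end{equation}
Here $\mathsf U$ and $\mathsf C$ are the $n$-copies of the left and right cusps, $X_x$ is the positive braid exchanging bundles $p_x$ and $p_x+1$, and $y_\lambda$ acts on the first bundle. All factors are integral. For an interval $I\subset\{1,\dots,N\}$, let $\Pi^I_r$ now denote the projector for the union of the bundles in $I$.

Call a word \emph{good} if it is obtained from \eqref{eq:word} by inserting such projectors into the slices, and its value has degree at least $-k$. We make three observations.
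\begin{itemize}
\item[(i)] At any place in a slice of a good word, and for any $I$, some $\Pi^I_r$ can be inserted so that the word stays good. This is because $\sum_r\Pi^I_r=1$.
\item[(ii)] If a string of consecutive factors in a good word is $O(a^{-j})$, then $j\leq k$. This is because the other factors are integral.
\item[(iii)] If $\Pi^I_t$ and $\Pi^I_{t'}$ occur in the same slice of a good word, then $|t-t'|\leq k$. The same holds if they occur in slices $x-1$ and $x$, provided that $I$ contains both or neither of $p_x$ and $p_x+1$. This follows from (ii) and Lemma~\ref{lem:commute}.
\end{itemize}

We have $y_\lambda=\Pi_0y_\lambda$, and $\Pi_0$ slides along the cable. So we may insert $\Pi_0$ on every bundle in every slice without changing \eqref{eq:word}. Then use (i) to insert one projector $\Pi^I_{r}$ for each slice $x$ and each $I$ with $|I|\geq2$, and let $r^x_I$ be its subscript. Put $r_I^x=0$ for $|I|\leq1$. Call the resulting good word $W$. Condition (L1) holds exactly, and (L5) holds with error at most $k$ by (iii).

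We test each remaining condition separately. To do so, we use (i) to insert at most four new projectors into $W$, one for each term of the condition. By (iii), each new subscript is within $k$ of the corresponding $r^x_I$. It therefore suffices to show that the new subscripts satisfy the condition with error at most $k$.

For (L2), insert the four projectors consecutively, in the order of Lemma~\ref{lem:three}(2), and apply (ii). For the first inequality of (L6), insert them around $X_x$ as in Lemma~\ref{lem:three}(1), with $A=[i,p-1]$, and apply (ii). The second inequality follows in the same way from the rotated form of that lemma.

For (L3), insert $\Pi^{[1,p]}_t\Pi^{[p+1,N]}_u$. It acts on an element of $\Hom(0,Nn)$, and $V_\mu\otimes V_\nu$ contains the unit object only when $\mu=\nu$. So the word vanishes unless $pn-2t=(N-p)n-2u$, which is (L3).

For (L4), insert $\Pi^{[2i-1,2i]}_t$ next to $y_\lambda\mathsf U$ or next to $\mathsf C$. The $2n$ strands involved are joined to each other there, so the word vanishes unless $t=n$.
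\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $K$ has a fractional ruling, then Proposition~\ref{prop:rep} gives a representation on some $\F_2^n$. By \cite[Theorem~1.1]{MR} the specialization $F_{n,K}|_{a^{-1}=0}$ is non-zero, so (1) holds.

Suppose that $K$ has no fractional ruling. By Lemma~\ref{lem:system}, the system (L1)--(L6) with $n=1$ has no real solution. The largest violation of its conditions is a non-negative, convex, piecewise linear function of $(r^x_I)$ with finitely many pieces. It therefore attains its minimum, $\eta$, and $\eta>0$. Dividing the integers of Proposition~\ref{prop:approx} by $n=|\lambda|$ gives $5k/n\geq\eta$. Thus
\[
\deg_aF_{\lambda,K}\leq-\tfrac{\eta}{5}\,|\lambda|
\]
for every $\lambda$. By \cite[Theorem~1.1]{MR} there are then no representations, so (2) holds.
\end{proof}

\begin{Remark}
The proof shows that case (1) occurs exactly when $K$ has a fractional ruling. Linear programming decides which case holds and computes a valid $\epsilon$. We do not determine the exact growth rate of the degree in case (2).
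\end{Remark}

\section{The HOMFLY-PT case}\label{sec:homfly}

In this section, we describe the changes needed for oriented tangles. The skein relation is now $L_+-L_-=zL_0$, a positive curl contributes $a$, and $\delta=(a-a^{-1})/z$.

The facts of Section~\ref{sec:skein} hold in the following form \cite{Br,HM}. The simple objects $V_{\lambda,\mu}$ are indexed by pairs of partitions, and the dual of $V_{\lambda,\mu}$ is $V_{\mu,\lambda}$. The size $|\lambda|$ is replaced throughout by $|\lambda|+|\mu|$, and $c(\lambda)$ by $c(\lambda)+c(\mu)$. The basis in (S2) is indexed by the matchings compatible with the orientations. In (S3) one has a tensor product of two Hecke algebras, one for each direction. We write $P_{\lambda,\mu,K}$ for the colored polynomial, and $P_{\lambda,K}$ when $\mu$ is empty.

Define $\Omega$ by summing over the pairs $j<k$ of oppositely oriented strands. The proofs of Section~\ref{sec:proj} then apply as written. (The morphism $\xi$ reverses the sequence of orientations, but $\xi^2$ is an endomorphism, which is all that was used.) So does the proof of Proposition~\ref{prop:approx}, with $n=|\lambda|+|\mu|$. This already gives the following.

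\begin{Proposition}\label{prop:mixed}
If $K$ has no fractional ruling, there is an $\epsilon>0$ such that $\deg_aP_{\lambda,\mu,K}\leq-\epsilon(|\lambda|+|\mu|)$ for all $\lambda$ and $\mu$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:homfly}]
Call a fractional ruling \emph{$2$-graded} if $m^x_{pq}=0$ whenever strands $p$ and $q$ of slice $x$ point in the same direction. Correspondingly, require equality in (L2) for such $p$ and $q$.

For the color $\lambda$, all strands in a bundle are parallel. Suppose that all strands of $A$ and $C$ in Lemma~\ref{lem:three}(2) point in the same direction. Then the braid $X$ in \eqref{eq:braid2} has an integral inverse, since $\sigma^{-1}=\sigma-z$ for parallel strands. Inverting \eqref{eq:braid2} gives
\[
\Pi^I_t\Pi^J_u\Pi^B_w\Pi^T_v=\big(\Pi^I_t\Delta_I^{-1}\big)X^{-1}\big(\Delta_T\Pi^T_v\big)\big(\Delta_J^{-1}\Pi^J_u\big)\big(\Delta_B\Pi^B_w\big)=O(a^{t+u-v-w}).
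\]
So the integers of Proposition~\ref{prop:approx} also satisfy the new equalities with error at most $5k$. If there is no $2$-graded fractional ruling, it follows as before that $\deg_aP_{\lambda,K}\leq-\epsilon|\lambda|$ for all $\lambda$. By \cite{LR} there are then no $2$-graded representations.

If there is a $2$-graded fractional ruling, carry out the proof of Proposition~\ref{prop:rep}, giving the vectors of $B_p$ the parity of the direction of strand $p$. At a crossing of parallel strands, Step 1 only adds vectors of equal parity. At a crossing of oppositely directed strands, (a) forces every $\varepsilon_l$ to vanish, so no vectors are added. Hence all the flags are graded and all the $g_x$ have homogeneous columns. At a crossing of the second kind, the graded complement in Step 2 is unique, so $f(b_x)=0$. Thus $f$ vanishes on all generators of odd degree and is $2$-graded. By \cite{LR}, $\deg_aP_{n,K}=0$.
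\end{proof}

\section{Knots for which every color fails}\label{sec:ex}

In this section, we prove Theorem~\ref{thm:examples}. Let $K$ be the plat front with $N=8$ and crossing positions
\[
(p_1,\dots,p_{19})=(6,7,4,3,7,\ 5,3,6,4,2,\ 5,1,3,2,5,\ 2,4,6,2).
\]
This is Sivek's representative \cite{Si} of $\cK_1$, the mirror of $10_{132}$, with $\tb=-1$ and rotation number $0$. Sivek showed that its DGA, with $t$ central, has trivial homology. Since our representations need not send $t$ to a central element, we check what we need directly.

\begin{Lemma}\label{lem:sivek}
The front $K$ has no fractional ruling.
\end{Lemma}

\begin{proof}
Suppose there is one, of rank $1$. Write a pairing as $\sum m_{pq}[pq]$, and call the columns in which a row is non-zero its \emph{labels}. Say that a crossing is \emph{passed} if it simply exchanges positions $p$ and $p+1$. Conditions (a) and (b) force this in two situations:
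\begin{itemize}
\item[(P1)] every label of row $p$ precedes every label of row $p+1$;
\item[(P2)] $m_{p-1,p}=1$ and $m'_{p-1,p}=0$, or $m_{p+1,p+2}=1$ and $m'_{p+1,p+2}=0$.
\end{itemize}
We repeatedly use that $m_{p,p+1}$ must vanish before a crossing in position $p$.

Crossings 1 to 4 are passed, by (P2), (P1), (P2), (P1). So $m^4=[12]+[38]+[45]+[67]$, and for some $\alpha$,
\[
m^5=[12]+[45]+\alpha\big([38]+[67]\big)+(1-\alpha)\big([37]+[68]\big).
\]
Crossing 8 requires $m^6_{67}=0$, so $m^6_{57}=\alpha$. Put $\beta=m^6_{68}$. Then $m^6_{45}=\beta$ and $m^6_{58}=1-\alpha-\beta$. Crossing 9 requires $m^7_{45}=0$, so $m^7_{35}=\beta$. At crossing 8, condition (b) with $j=5$ and $j=1$ gives
\[
m^8_{56}=\alpha,\qquad m^8_{57}=m^8_{68}=0,\qquad m^8_{78}=\beta,\qquad m^8_{36}+m^8_{46}=1-\alpha .
\]

Consider crossing 9. Condition (b) with $j=7$ gives $m^9_{46}\leq\alpha$. Crossing 11 requires $m^9_{56}=0$, so $m^9_{46}=m^8_{46}+\alpha$. Hence $m^9_{46}=\alpha$ and $m^9_{36}=1-\alpha$. Condition (b) with $j=3$ and $j=8$ then gives $m^9_{34}=\beta$ and $m^9_{48}=1-\alpha-\beta$. With $\gamma=m^9_{37}$, the row sums determine the rest:
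\begin{align*}
m^9={}&[12]+\beta[34]+(1-\alpha)[36]+\gamma[37]+(\alpha-\beta-\gamma)[38]+\alpha[46]\\
&+(1-\alpha-\beta)[48]+(1-\beta-\gamma)[57]+(\beta+\gamma)[58]+\beta[78].
\end{align*}
Crossings 10 to 14 are passed, by (P2), (P1), (P1), (P2), (P1). So
\begin{align*}
m^{14}={}&[34]+\beta[12]+(1-\alpha)[15]+\gamma[17]+(\alpha-\beta-\gamma)[18]+\alpha[25]\\
&+(1-\alpha-\beta)[28]+(1-\beta-\gamma)[67]+(\beta+\gamma)[68]+\beta[78].
\end{align*}

Now work from the right. Since $m^{19}$ is standard, $m^{17}$ has no weight between $\{1,2,3,4\}$ and $\{5,6,7,8\}$. Hence $m^{15}$ has none between $\{1,2,3\}$ and $\{6,7,8\}$. Crossing 15 does not change the entries $[17]$, $[18]$, $[28]$, $[78]$. So $\gamma=0$, $\alpha=\beta=\frac12$, and $m^{15}_{78}=\frac12$.

The labels of row 6 of $m^{15}$ lie in $\{1,2,7,8\}$. We have just excluded $1$ and $2$, and crossing 18 excludes $7$. So $m^{15}_{68}=1$, and row 8 has sum at least $\frac32$. This is a contradiction.
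\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
The knot $\cK_1$ has braid index $4$ \cite{MS}, and its maximal Thurston--Bennequin and self-linking numbers are both $-1$ \cite{Ng2}. The connected sum formulas of \cite{EH,BM} give the stated values for $\cK_\ell$.

Give each $\cK_\ell$ the Seifert framing, and let $n$ denote the size of a color. By Lemma~\ref{lem:sivek}, the proof of Theorem~\ref{thm:main}, and Proposition~\ref{prop:mixed}, there is an $\epsilon_0>0$ such that every colored Kauffman or HOMFLY-PT polynomial of $\cK_1$ has degree at most $(1-\epsilon_0)n$. By Schur's lemma,
\begin{equation}\label{eq:sum}
F_{\lambda,\cK_\ell}=F_{\lambda,\cK_1}^{\;\ell}\big/d_\lambda^{\,\ell-1},
\end{equation}
and likewise for $P$. Since the dimension of a color has degree exactly $n$, every colored polynomial of $\cK_\ell$ has degree at most $(1-\epsilon_0\ell)n$. Put $\epsilon=\epsilon_0/2$.

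(1) With framing $j\leq-1+\epsilon\ell$, these degrees become at most $(j+1-\epsilon_0\ell)n\leq0$. A Legendrian pattern $Q$ is the closure of a Legendrian tangle $T$. By semisimplicity,
\[
F_{S(\cK_\ell,Q)}=\sum_\lambda\operatorname{tr}_\lambda(T)\,F_{\lambda,\cK_\ell},
\]
where $\operatorname{tr}_\lambda$ is the character of the simple module indexed by $\lambda$. By Lemma~\ref{lem:order}, $\operatorname{tr}_\lambda(T)\in\cO$, so the sum has degree at most $0$. The same argument applies to $P$.

(2) Write $\cK_1$ as a closed $4$-braid of writhe $w$. Its self-linking number is $w-4$, so $w\leq3$. By \cite{Mo,FW}, the framed HOMFLY-PT polynomial of a closed braid on $4n$ strands has all its $a$-exponents in $[-4n,4n]$. Changing to the Seifert framing, the lowest exponent of $P_{\lambda,\cK_1}$ is at least $-(4+w)n\geq-7n$. The lowest exponent of the $\lambda$-colored unknot is exactly $-n$. So \eqref{eq:sum} shows that all $a$-exponents of $P_{\lambda,\cK_\ell}$ lie in
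\[
\big[-(6\ell+1)n,\ (1-\epsilon_0\ell)n\big].
\]
For an $n$-strand braid $\beta$, the framed polynomial $P_{S(\cK_\ell,\beta)}$ is a linear combination of the $P_{\lambda,\cK_\ell}$ with $|\lambda|=n$. The coefficients are Hecke characters, which do not involve $a$. Its $a$-span is therefore at most $2n(3\ell+1-\epsilon\ell)$.
\end{proof}

\begin{Remark}
Part (2) also yields prime examples. A $(2,q)$-cable of $\cK_\ell$ has braid index $2(3\ell+1)$ \cite{Wi}, and each of its cables is a satellite of $\cK_\ell$ with a braid pattern. In addition, the arc index of a knot is minus the sum of the maximal Thurston--Bennequin numbers of the knot and its mirror \cite{DP}. So the lower bounds for the arc index of $\cK_\ell$ given by the colored Kauffman polynomials also fall short by at least $\epsilon\ell$.
\end{Remark}

\end{document}
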